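\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathbin{\triangleright}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\crit}{cr}

\title[Representations of free left-distributive algebras]
{Representations of free left-distributive algebras and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two representations of free algebras for the left distributive law $a(bc)=(ab)(ac)$. The main result is that, under Dehornoy's operation, the braids $\sigma_1^{4k-1}$ ($k\in\Z$) freely generate a free left-distributive algebra. Thus every countable free algebra is an algebra of ordinary braids. It follows that the word problem for the left distributive law, in any number of variables, is solvable in randomized polynomial time; the earlier methods take at least exponential time even for one variable. We also show that the elementary embeddings generated from one rank-into-rank embedding by application and composition are determined by their values at critical points. This solves a problem of Dougherty and Jech.
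\end{abstract}

\maketitle

\section{Introduction}

This paper is about concrete realizations of the free algebras for the left distributive law $a(bc)=(ab)(ac)$, and about deciding which equations follow from this law.

For one generator there are two classical realizations. Laver \cite{L92} proved that a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$ generates a free algebra $A_j$ under application. Dehornoy \cite{D94} proved that any element of the braid group $B_\infty$ generates a free algebra under the operation
\begin{equation}\label{op}
g\tr h=g\,\sh(h)\,\sigma_1\,\sh(g)^{-1},
\end{equation}
where $\sh$ is the endomorphism $\sigma_i\mapsto\sigma_{i+1}$. To handle several generators, Larue \cite{LarueT} and Dehornoy \cite{D00} passed to extensions of $B_\infty$; more recently, Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} found two elementary embeddings that generate a free algebra. Dehornoy asked whether $B_\infty$ itself has a free subalgebra on two generators (see \cite{Book,Shelf}). Our main result (Theorem~\ref{main}) is that it does: one can take $\sigma_1^{-1}$ and $\sigma_1^3$, and in fact all of the braids $\sigma_1^{4k-1}$ at once.

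The known solutions of the word problem are surveyed in \cite{SD}. For one variable, the best of them writes out two braid words and compares them, which takes exponential time. The methods that apply to several variables are no faster. Using the main result and the linearity of the braid groups, we show that the problem can be solved in randomized polynomial time with one-sided error, for any number of variables (Theorem~\ref{word}). The same holds for Laver's laws for application and composition.

A third realization, by increasing functions on the natural numbers, was studied by Dougherty and Jech \cite{DJ}. It rests on Laver's theorem \cite{L95} that distinct members of $A_j$ disagree at some critical point. They asked \cite[Section~10]{DJ} whether this remains true for the algebra $P_j$ generated by application and composition, and whether it can be proved from their axioms for extended two-sorted embedding algebras. Theorem~\ref{crit} answers both questions affirmatively, with an explicit sequence of critical points.

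\section{Free left-distributive algebras}

We begin by collecting the known results that will be needed. A \emph{word} is an expression built from variables by one binary operation, with $abc$ standing for $(ab)c$. We write $s\equiv t$ if the equation $s=t$ follows from
\[
a(bc)=ab(ac).\tag{LD}
\]
An \emph{expansion} of $t$ is a word obtained from $t$ by finitely many replacements of a subword $a(bc)$ by $ab(ac)$.

\begin{theorem}[Dehornoy \cite{D89}]\label{confluence}
Any two equivalent words have a common expansion.
\end{theorem}

Let $\A$ be the free left-distributive algebra on one generator, denoted by $1$. For $a,b\in\A$, put $a<_Lb$ if $b=ac_1\dots c_k$ for some $k>0$ and $c_1,\dots,c_k\in\A$.

\begin{theorem}[Laver \cite{L92}, Dehornoy \cite{D94}]\label{order}
The relation $<_L$ is a linear ordering of $\A$, and $b<_Lc$ implies $ab<_Lac$.
\end{theorem}

Dehornoy's proof of this theorem uses no large cardinals. The \emph{depth} of a word is the height of its tree, a variable having depth $0$. Let $u_0=1$ and $u_{n+1}=1u_n$.

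\begin{lemma}[Dehornoy; see {\cite[Lemma 2.7]{DJ}}]\label{absorb}
If $a\in\A$ is given by a word of depth at most $n$, then $au_n=u_{n+1}$.
\end{lemma}

For two operations $\cdot$ and $\circ$, Laver's laws are
\[
\begin{gathered}
a\circ(b\circ c)=(a\circ b)\circ c,\qquad (a\circ b)c=a(bc),\\
a(b\circ c)=ab\circ ac,\qquad a\circ b=ab\circ a.
\end{gathered}\tag{LL}
\]
They imply (LD). Each word $p$ in the two operations has a list of \emph{factors}, which are words without $\circ$. A variable is its own only factor. If $p$ has factors $a_1,\dots,a_d$ and $q$ has factors $b_1,\dots,b_e$, then the factors of $p\circ q$ are $a_1,\dots,a_d,b_1,\dots,b_e$, and the factors of $pq$ are the words $a_1(a_2(\cdots(a_db_i)\cdots))$ for $1\le i\le e$. By induction, $p$ is (LL)-equivalent to $a_1\circ\dots\circ a_d$. Fix a variable $x$, and put
\[
\hat p=a_1(a_2(\cdots(a_dx)\cdots)).
\]

\begin{proposition}[Laver \cite{L92}]\label{hat}
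Words $p$ and $q$ are {\rm(LL)}-equivalent if and only if $\hat p\equiv\hat q$.
\end{proposition}

\begin{proof}
We recall the argument to make clear that it allows several variables. An application of (LD) to $a_1(\cdots(a_dx)\cdots)$ either takes place inside some $a_i$, or exchanges two adjacent entries $a,b$ of the list with $ab,a$ (in one direction or the other). Neither affects the composition of the list modulo (LL). Conversely, $px$ is (LL)-equivalent to $\hat p$. Since every left-distributive algebra extends to an algebra satisfying (LL) \cite[Proposition~2.10]{DJ}, words without $\circ$ that are (LL)-equivalent are (LD)-equivalent.
\end{proof}

\section{The derivative of a word}

In this section we describe the free algebra on the variables $x_k$ ($k\in\Z$) in terms of $\A$. The tool is an analogue of Fox's free derivative.

The \emph{skeleton} of a word $t$ is the word obtained by replacing every variable with $1$; its value in $\A$ is denoted by $t^\circ$. Let $\Z\A$ be the free abelian group with basis $\{[b]:b\in\A\}$. For $a\in\A$, let $L_a$ be the endomorphism of $\Z\A$ with $L_a[b]=[ab]$. The law (LD) says that
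\begin{equation}\label{LL}
L_aL_b=L_{ab}L_a.
\end{equation}

\begin{definition}
The \emph{derivative} $D(t)\in\Z\A$ of a word $t$ is given by $D(x_k)=k[1]$ and
\begin{equation}\label{der}
D(st)=D(s)+L_aD(t)-L_{ab}D(s),\qquad\text{where } a=s^\circ,\ b=t^\circ.
\end{equation}
\end{definition}

\begin{lemma}\label{invariant}
If $s\equiv t$, then $s^\circ=t^\circ$ and $D(s)=D(t)$.
\end{lemma}

\begin{proof}
It is enough to check that the operation
\[
(a,\alpha)(b,\beta)=(ab,\ \alpha+L_a\beta-L_{ab}\alpha)
\]
on $\A\times\Z\A$ is left distributive. Take a third pair $(c,\gamma)$, and put $w=a(bc)=ab(ac)$. The second coordinates of the two sides of (LD) are
\[
\alpha+L_a\beta+L_aL_b\gamma-L_aL_{bc}\beta-L_w\alpha
\]
and
\[
\alpha+L_a\beta+L_{ab}L_a\gamma-L_wL_a\beta-L_w\alpha
+(L_wL_{ab}-L_{ab}L_{ac})\alpha.
\]
These are equal, because \eqref{LL} gives $L_aL_b=L_{ab}L_a$, $L_aL_{bc}=L_wL_a$, and $L_{ab}L_{ac}=L_wL_{ab}$.
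\end{proof}

\begin{lemma}\label{triangular}
If $s$ and $t$ are different words with the same skeleton, then $D(s)-D(t)$ has a nonzero coefficient at some $[c]$ with $c\le_Ls^\circ$.
\end{lemma}

\begin{proof}
Use induction on the skeleton. For two variables, take $c=1$. Otherwise write $s=s_1s_2$ and $t=t_1t_2$, and put $a=s_1^\circ$, $b=s_2^\circ$, and $\delta_i=D(s_i)-D(t_i)$. Then
\[
D(s)-D(t)=\delta_1+L_a\delta_2-L_{ab}\delta_1.
\]
If $s_1\ne t_1$, then $\delta_1$ has a nonzero coefficient at some $[c]$ with $c\le_La$. The other two summands involve only elements greater than $a$, so this coefficient survives. If $s_1=t_1$, then $\delta_1=0$, and $\delta_2$ has a nonzero coefficient at some $[c]$ with $c\le_Lb$. By Theorem~\ref{order}, $L_a\delta_2$ has the same coefficient at $[ac]$, and $ac\le_Lab$.
\end{proof}

\begin{proposition}\label{complete}
We have $s\equiv t$ if and only if $s^\circ=t^\circ$ and $D(s)=D(t)$.
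\end{proposition}

\begin{proof}
One direction is Lemma~\ref{invariant}. For the other, Theorem~\ref{confluence} gives a common expansion of the skeletons of $s$ and $t$. Whether an expansion step can be performed depends only on the skeleton, so $s$ and $t$ have expansions $s'$ and $t'$ with the same skeleton. By Lemma~\ref{invariant}, $D(s')=D(t')$. Hence $s'=t'$ by Lemma~\ref{triangular}.
\end{proof}

\section{A free algebra of braids}

The group $B_\infty$ has generators $\sigma_1,\sigma_2,\dots$ and relations
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_k=\sigma_k\sigma_i\quad(|i-k|\ge2).
\]
The subgroup generated by $\sigma_1,\dots,\sigma_{m-1}$ is the braid group $B_m$. The operation \eqref{op} satisfies (LD) \cite{D94}. This section is devoted to the following result.

\begin{theorem}\label{main}
The braids $\sigma_1^{4k-1}$ $(k\in\Z)$ freely generate a free left-distributive subalgebra of $(B_\infty,\tr)$.
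\end{theorem}

The constructions of Larue and Dehornoy mentioned in the introduction record the variables by adjoining new generators to $B_\infty$. We record them instead by the way the first strand winds around the others. The remaining strands will determine $t^\circ$, and the first strand will determine $D(t)$.

We start with a change of coordinates. Let $H$ be the subgroup generated by $\sigma_2,\sigma_3,\dots$, and define
\[
\varphi(g)=\sigma_1^{-1}\sh(g)\,\sigma_1,\qquad
g*h=g\,\varphi(h)\,\sigma_2\,\varphi(g)^{-1}.
\]
The endomorphism $\varphi$ satisfies
\begin{equation}\label{phi}
\varphi(\sigma_1)=\sigma_2\sigma_1\sigma_2^{-1},\qquad
\varphi(\sigma_i)=\sigma_{i+1}\quad(i\ge2).
\end{equation}

\begin{lemma}\label{coordinates}
The map $g\mapsto g\sigma_1^{-1}$ is an isomorphism from $(B_\infty,*)$ to $(B_\infty,\tr)$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
(g\sigma_1^{-1})\tr(h\sigma_1^{-1})
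&=g\,\sigma_1^{-1}\sh(h)\,\sigma_2^{-1}\sigma_1\sigma_2\,\sh(g)^{-1}\\
&=g\,\varphi(h)\,(\sigma_1^{-1}\sigma_2^{-1}\sigma_1\sigma_2\sigma_1)\,
\varphi(g)^{-1}\sigma_1^{-1},
\end{align*}
and the product in parentheses is $\sigma_2$.
\end{proof}

So we must show that the braids $\sigma_1^{4k}$ are free generators with respect to $*$. Let $a\mapsto\beta_a$ be the homomorphism from $\A$ to $(H,*)$ that sends $1$ to the trivial braid. Thus
\begin{equation}\label{beta}
\beta_{ab}=\beta_a\,\varphi(\beta_b)\,\sigma_2\,\varphi(\beta_a)^{-1}.
\end{equation}
For $a\in\A$, define a braid $z_a$ and a group endomorphism $\psi_a$ by
\[
z_a=\beta_a\sigma_1^2\beta_a^{-1},\qquad
\psi_a(g)=\beta_a\,\varphi(g)\,\beta_a^{-1}.
\]

\begin{lemma}\label{equivariant}
For all $a,b\in\A$, $\psi_a(z_b)=z_{ab}$.
\end{lemma}

\begin{proof}
By \eqref{phi} and \eqref{beta}, $\psi_a(z_b)=g\sigma_1^2g^{-1}$, where
\[
g=\beta_a\varphi(\beta_b)\sigma_2=\beta_{ab}\,\varphi(\beta_a).
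\]
The braid $\varphi(\beta_a)$ involves only $\sigma_3,\sigma_4,\dots$, so it commutes with $\sigma_1$.
\end{proof}

We need Artin's description of the braids in which only the first strand moves (see \cite[Chapter~1]{Birman}). Put $y_1=\sigma_1^2$ and $y_{i+1}=\sigma_{i+1}y_i\sigma_{i+1}^{-1}$. These braids freely generate a free group $F$, with $F\cap H$ trivial. The group $H$ normalizes $F$: for $i\ge1$, the map $g\mapsto\sigma_{i+1}g\sigma_{i+1}^{-1}$ acts by
\[
y_i\mapsto y_{i+1},\qquad y_{i+1}\mapsto y_{i+1}^{-1}y_iy_{i+1},
\]
and fixes the other generators. In particular, each $z_a$ lies in $F$.

Let $Q$ be the quotient of $F$ by the relations $y_i^2=1$. Write $\bar g$ for the image of $g$ in $Q$, and $r_i$ for $\bar y_i$. Then $Q$ is the free product of the two-element groups $\langle r_i\rangle$. The action of $H$ passes to $Q$, and $\bar z_a$ is the image of $r_1$ under $\beta_a$.

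The proof of the next lemma is Larue's argument \cite{Larue}, applied to $Q$ in place of a free group. Crisp and Paris \cite{CP} treat free products in a similar way.

\begin{lemma}\label{distinct}
The elements $\bar z_a$ $(a\in\A)$ are distinct. Hence so are the braids $\beta_a$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of elements of $Q$ whose reduced word begins with $r_1$. A member of $\varphi(H)$ fixes $r_1$ and acts as an automorphism of the complementary free factor $\langle r_2,r_3,\dots\rangle$. It therefore preserves both $Z$ and $Z\setminus\{r_1\}$.

The braid $\sigma_2^{-1}$ acts on the free factor $\langle r_1,r_2\rangle$ by $r_1\mapsto r_1r_2r_1$ and $r_2\mapsto r_1$, and fixes $r_3,r_4,\dots$. The members of $Z$ in this factor are $(r_1r_2)^k$ for $k\ge1$ and $(r_1r_2)^kr_1$ for $k\ge0$. The former are fixed, and $(r_1r_2)^kr_1$ is sent to $(r_1r_2)^{k+1}r_1$. By the normal form in a free product, $\sigma_2^{-1}$ maps $Z$ into $Z$. Since the preimage of $r_1$ is $r_2\notin Z$, it maps $Z$ into $Z\setminus\{r_1\}$.

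Now let $a\ne b$; we may assume $a<_Lb$. By \eqref{beta}, $\beta_b^{-1}\beta_a$ is a product of members of $\varphi(H)$ and of one or more factors $\sigma_2^{-1}$. So it sends $r_1$ into $Z\setminus\{r_1\}$, and therefore $\bar z_a\ne\bar z_b$.
\end{proof}

Let $K$ be the subgroup of $F$ generated by the squares $z_a^2$. By Lemma~\ref{equivariant}, each $\psi_a$ maps $K$ into $K$.

\begin{lemma}\label{eta}
There is a homomorphism $\eta\colon K\to\Z\A$ such that $\eta(z_a^2)=[a]$ for all $a$. It satisfies $\eta(\psi_a(w))=L_a\eta(w)$.
\end{lemma}

\begin{proof}
We use a construction familiar from the theory of Coxeter and Artin groups. Let $T$ be the set of conjugates of the $r_i$ in $Q$, and let $Q$ act by conjugation on the free abelian group $\Z T$. Since $F$ is free, there is a homomorphism
\[
F\to\Z T\rtimes Q,\qquad y_i\mapsto([r_i],r_i).
\]
It sends $y_1^2$ to $(2[r_1],1)$, and hence $gy_1^2g^{-1}$ to $(2[\bar gr_1\bar g^{-1}],1)$, and similarly for the other $y_i$. By the formulas for the action of $H$, each $z_a$ is conjugate in $F$ to some $y_i$. So $z_a^2$ is sent to $(2[\bar z_a],1)$. By Lemma~\ref{distinct} we can identify $[\bar z_a]$ with $[a]$, and dividing by $2$ gives $\eta$. The last assertion holds on the generators of $K$ by Lemma~\ref{equivariant}.
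\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a word $t$, let $V(t)$ be its value in $(B_\infty,*)$ when $x_k$ is given the value $\sigma_1^{4k}$. We claim that
\begin{equation}\label{value}
V(t)=w_t\,\beta_{t^\circ},\qquad\text{where } w_t\in K \text{ and }\eta(w_t)=D(t).
\end{equation}
For $t=x_k$, take $w_t=z_1^{2k}$. Suppose that the claim holds for $s$ and $t$, and put $a=s^\circ$ and $b=t^\circ$. Then
\begin{align*}
V(st)&=w_s\beta_a\,\varphi(w_t)\varphi(\beta_b)\,\sigma_2\,
\varphi(\beta_a)^{-1}\varphi(w_s)^{-1}\\
&=w_s\,\psi_a(w_t)\,\beta_{ab}\,\varphi(w_s)^{-1}\\
&=w_s\,\psi_a(w_t)\,\psi_{ab}(w_s)^{-1}\,\beta_{ab}.
\end{align*}
Let $w_{st}$ be the product of the first three factors in the last line. It lies in $K$, and Lemma~\ref{eta} shows that $\eta(w_{st})$ is the right side of \eqref{der}. This proves the claim.

Now suppose $V(s)=V(t)$. Since $F\cap H$ is trivial, \eqref{value} gives $\beta_{s^\circ}=\beta_{t^\circ}$ and $w_s=w_t$. Hence $s^\circ=t^\circ$ by Lemma~\ref{distinct}, and $D(s)=D(t)$. By Proposition~\ref{complete}, $s\equiv t$. So the braids $\sigma_1^{4k}$ are free generators for $*$, and Lemma~\ref{coordinates} finishes the proof.
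\end{proof}

\section{The word problem}

A decision problem is in the class coRP if there is a probabilistic polynomial-time algorithm that accepts every positive instance and rejects each negative instance with probability at least $1/2$. Repeating the algorithm $k$ times reduces the probability of error to $2^{-k}$.

We allow words to be given in abbreviated form. A \emph{program} of length $n$ is a list of definitions of words $t_1,\dots,t_n$, in which each $t_i$ is either a variable or a product of two earlier words. Any two words occur in a program whose length is at most the sum of their sizes. On the other hand, a program may describe words that are exponentially longer than itself.

\begin{theorem}\label{word}
The following problems are in {\rm coRP}, with no bound on the number of variables.
\begin{enumerate}
\item[(a)] Given a program and two of its words, decide whether they are {\rm(LD)}-equivalent.
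\item[(b)] Given two words in $\cdot$ and $\circ$, decide whether they are {\rm(LL)}-equivalent.
\end{enumerate}
\end{theorem}

The braid words obtained from \eqref{op} are too long to write down, since $g$ occurs twice in that formula. We avoid writing them down by the standard method for compressed words in linear groups (see Lohrey \cite{Lohrey}), keeping track of the shifts and of the number of strands. The method uses the following two results.

\begin{theorem}[Bigelow \cite{Bigelow}, Krammer \cite{Krammer}]\label{linear}
The Lawrence--Krammer representation
\[
\rho\colon B_m\to GL_{m(m-1)/2}\bigl(\Z[\xi^{\pm1},\zeta^{\pm1}]\bigr)
\]
is faithful.
\end{theorem}

The representation is defined by explicit formulas \cite{Krammer}, from which the matrices $\rho(\sigma_i^{\pm1})$ can be written down in time polynomial in $m$.

\begin{theorem}[Schwartz \cite{Schwartz}, Ibarra and Moran \cite{IM}]\label{pit}
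The following problem is in {\rm coRP}: given a list of additions, subtractions and multiplications that builds a polynomial over $\Z$ from $1$ and some indeterminates, decide whether that polynomial is zero.
\end{theorem}

Here intermediate results may be reused, so the degree may be exponential in the length of the list. The test consists of evaluating the list at a random point modulo a random integer.

\begin{proof}[Proof of Theorem~\ref{word}]
(a) Let $t_1,\dots,t_n$ be the program. Rename its variables so that they are among $x_0,\dots,x_{n-1}$. Let $v_i$ be the value of $t_i$ in $(B_\infty,\tr)$ when $x_c$ has the value $\sigma_1^{4c-1}$. Induction on $i$ gives $v_i\in B_{i+1}$. So, with $\rho$ the representation of $B_{n+1}$, we can define
\[
M(i,k)=\rho(\sh^k(v_i))\qquad(i\ge1,\ k\ge0,\ i+k\le n).
\]
By Theorems~\ref{main} and~\ref{linear},
\begin{equation}\label{test}
t_i\equiv t_l\iff M(i,0)=M(l,0).
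\end{equation}

We build these matrices together with their inverses, by recursion on $i$. If $t_i=x_c$, then $M(i,k)^{\pm1}$ is a product of at most $4n$ matrices $\rho(\sigma_{k+1}^{\pm1})$. If $t_i=t_et_f$ with $e,f<i$, then \eqref{op} gives
\begin{align*}
M(i,k)&=M(e,k)\,M(f,k+1)\,\rho(\sigma_{k+1})\,M(e,k+1)^{-1},\\
M(i,k)^{-1}&=M(e,k+1)\,\rho(\sigma_{k+1}^{-1})\,M(f,k+1)^{-1}M(e,k)^{-1}.
\end{align*}
Everything on the right has already been built, because $e+k+1$ and $f+k+1$ are at most $i+k$.

Altogether this takes $O(n^3)$ multiplications of matrices with $O(n^2)$ rows. Thus we can produce, in polynomial time, a list of ring operations that builds every entry of $M(i,0)-M(l,0)$ from $1$, $\xi^{\pm1}$ and $\zeta^{\pm1}$. To eliminate $\xi^{-1}$ and $\zeta^{-1}$, carry each intermediate result as a numerator and a denominator. The denominators are monomials, and the list grows only by a constant factor. Apply Theorem~\ref{pit} to the numerator of each entry, and accept if all of the tests accept. By \eqref{test}, this is the required algorithm.

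(b) A word $p$ of size $n$ has at most $n$ subwords, each with at most $n$ factors. Following the definition of the factors, we obtain in polynomial time a program of length $O(n^3)$ for $\hat p$. Now use Proposition~\ref{hat} and part~(a).
\end{proof}

\begin{corollary}
Both word problems are in {\rm coNP}, and so are solvable deterministically in polynomial space. Both have Boolean circuits of polynomial size.
\end{corollary}

\begin{proof}
These statements hold for every problem in coRP; see \cite[Chapter~7]{AB}.
\end{proof}

Thus an equation that does not follow from (LD) has a short finite refutation, consisting of a modulus and values for $\xi$ and $\zeta$. The finite algebras $A_n$ of \cite{DJ}, now called Laver tables, behave very differently. The least $n$ for which $A_n$ distinguishes $u_4\cdot1$ from $1$, if there is one, is beyond any possible computation \cite{Dou,Qi}.

\section{Embedding algebras with composition}

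We now turn to representations by increasing functions. This section does not depend on Sections~3--5.

We work in a two-sorted embedding algebra, as defined in \cite[Definition~5.3]{DJ}. It has a set of ``embeddings,'' which satisfies (LL) and acts by strictly increasing maps on a linearly ordered set of ``ordinals.'' Every embedding $a\ne\mathrm{id}$ has a critical point $\crit(a)$, which is the least ordinal it moves and is moved upward. Moreover,
\[
(a\circ b)(\gamma)=a(b(\gamma)),\qquad
a(b(\gamma))=(ab)(a(\gamma)),\qquad
\crit(ab)=a(\crit(b)).
\]
The elementary embeddings from $V_\lambda$ to itself form such an algebra.

Fix an embedding $j\ne\mathrm{id}$. We identify a word in one variable with its value at $j$; thus $u_0=j$ and $u_{n+1}=ju_n$. Put
\[
\kappa_n=\crit(u_n),\qquad
\theta_n=(u_nj)(\kappa_n)=\crit(u_nju_n).
\]
The sequence $\kappa_n$ is the critical sequence of $j$, so it is strictly increasing.

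\begin{theorem}\label{crit}
Let $p$ and $q$ be words in one variable and the operations $\cdot$ and $\circ$ that are not {\rm(LL)}-equivalent. Then either $p(\theta_n)<q(\theta_n)$ for all large $n$, or $q(\theta_n)<p(\theta_n)$ for all large $n$. In particular, distinct members of $P_j$ disagree at the critical point of some member of $A_j$.
\end{theorem}

The proof uses the ordinals $a({<}\gamma)$, which for elementary embeddings are given by $\sup\{a(\alpha):\alpha<\gamma\}$. The following result makes them available in general.

\begin{proposition}[Dougherty and Jech {\cite[6.1--6.3 and 6.6]{DJ}}]\label{extended}
After its ordinals are restricted to the critical points, a two-sorted embedding algebra can be extended, with the same embeddings, to one that has an operation $a({<}\gamma)$ satisfying:
\begin{enumerate}
\item[(i)] $a(b({<}\gamma))=(ab)({<}a(\gamma))$;
\item[(ii)] if $\gamma<\delta$, then $a(\gamma)<a({<}\delta)$;
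\item[(iii)] if $\gamma$ is a critical point and $a(\gamma)>\gamma$, then $a({<}\gamma)<a(\gamma)$;
\item[(iv)] if $\gamma=\crit(c)$, then $a({<}\gamma)\le\delta$ if and only if $(ca)(\gamma)<c(\delta)$.
\end{enumerate}
\end{proposition}

Since Theorem~\ref{crit} mentions only critical points, we may work in this extension. By Lemma~\ref{absorb}, if $p$ has $d$ factors, then
\begin{equation}\label{shift}
pu_n=u_{n+d}\quad\text{and}\quad p(\kappa_n)=\kappa_{n+d}
\end{equation}
whenever $n$ is at least the depth of each factor.

\begin{lemma}\label{reverse}
If $a<_Lb$ in $\A$, then $(u_nb)(\kappa_n)<(u_na)(\kappa_n)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $c,e\in\A$, and let $n$ be greater than their depths. Put $\delta=e({<}\kappa_{n-1})$. By (iii) and \eqref{shift}, $\delta<\kappa_n$. Since $c(\kappa_{n-1})=\kappa_n$, properties (i) and (ii) give
\[
(ce)({<}\kappa_n)=c(\delta)<c({<}\kappa_n).
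\]
Write $b=ae_1\dots e_k$ and apply this $k$ times. For large $n$ we get $b({<}\kappa_n)<a({<}\kappa_n)$. Now use (iv) with $c=u_n$ and $\delta=b({<}\kappa_n)$, once for $b$ and once for $a$:
\[
(u_nb)(\kappa_n)<u_n\bigl(b({<}\kappa_n)\bigr)\le(u_na)(\kappa_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
For $n\ge1$, the embedding $u_n$ fixes $\kappa_{n-1}$ and sends $\kappa_m$ to $\kappa_{m+1}$ for $m\ge n$. The identity $(u_nj)(u_n(\gamma))=u_n(j(\gamma))$ therefore gives
\[
(u_nj)(\kappa_{n-1})=\kappa_{n+1},\qquad (u_nj)(\kappa_{n+1})=\kappa_{n+2}.
\]
So $\kappa_{n+1}<\theta_n<\kappa_{n+2}$. If $p$ has $d$ factors, then by \eqref{shift} the ordinal $p(\theta_n)$ lies strictly between $\kappa_{n+d+1}$ and $\kappa_{n+d+2}$ for large $n$. This settles the case in which $p$ and $q$ have different numbers of factors.

Suppose that both have $d$ factors. We have $pj=\hat p$, so for large $n$,
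\[
p(\theta_n)=\bigl(p(u_nj)\bigr)(p(\kappa_n))=(u_{n+d}\,\hat p)(\kappa_{n+d}),
\]
and likewise for $q$. By Proposition~\ref{hat}, $\hat p$ and $\hat q$ are distinct elements of $\A$. One of them is $<_L$ the other, and Lemma~\ref{reverse} applies.
\end{proof}

This has the consequence anticipated in \cite[Section~10]{DJ}. Let $A_\infty$ be the subalgebra generated by $1$ in the inverse limit of the Laver tables. Define an \emph{embedding algebra with composition} to be a set of strictly increasing functions from $\omega$ to $\omega$, closed under composition, with an operation $\cdot$ such that (LL) holds and $\crit(ab)=a(\crit(b))$ for $b\ne\mathrm{id}$. It is \emph{nontrivial} if it contains a function other than the identity.

\begin{corollary}
There is a nontrivial embedding algebra with composition if and only if $A_\infty$ is free.
\end{corollary}

\begin{proof}
Such an algebra is in particular a nontrivial embedding algebra, so $A_\infty$ is free by \cite[Theorem~5.2]{DJ}. Conversely, if $A_\infty$ is free, then \cite[Section~7]{DJ} provides a two-sorted embedding algebra whose ordinals are the natural numbers and which has an embedding $j\ne\mathrm{id}$. By Theorem~\ref{crit}, distinct members of $P_j$ act as distinct functions, so the operation $\cdot$ can be transferred to these functions.
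\end{proof}

\section{Open problems}

We have not removed the randomness from Theorem~\ref{word}. The word problem is solvable in deterministic polynomial time if the identity testing of Theorem~\ref{pit} is, but we have no unconditional algorithm.

Our algorithm also decides equality only. When two words in one variable are inequivalent, it does not say which of them is smaller under $<_L$. Can the ordering be computed in randomized polynomial time?

Finally, for one generator it would be interesting to know whether the much smaller Burau representation can replace $\rho$. It is unfaithful on $B_\infty$, but the proof of Theorem~\ref{word} would only require it to be one-to-one on the subalgebra generated by the trivial braid.

\end{document}
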